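\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Candle}{\operatorname{Candle}}
\newcommand{\LCD}{\operatorname{LCD}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{G\"unther's inequality does not imply the sharp isoperimetric
inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

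\begin{abstract}
Kloeckner and Kuperberg asked whether Weil's isoperimetric conjecture still
holds when non-positive curvature is replaced by the conclusion of
G\"unther's inequality, either for the candle function or for its logarithmic
derivative. We show that both versions are false. In every sufficiently large
dimension, $\R^n$ has a complete metric without conjugate points in which
every geodesic sphere has at least the hyperbolic mean curvature, while the
Euclidean isoperimetric inequality fails by a factor independent of $n$. The
same examples satisfy the sharp Euclidean heat kernel bound and violate the
sharp Sobolev and logarithmic Sobolev inequalities.
\end{abstract}

\maketitle

\section{Introduction}

An upper bound on sectional curvature gives two sharp volume comparisons in a
complete, simply connected manifold of non-positive curvature. One is
G\"unther's inequality \cite{Gunther}, which concerns geodesic spheres. The
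other is the isoperimetric inequality predicted by the Weil, or
Cartan--Hadamard, conjecture, which concerns all domains. The conjecture was
proved by Weil \cite{Weil}, Kleiner \cite{Kleiner} and Croke \cite{Croke} in
dimensions $2$, $3$ and $4$. Recent preprints prove it up to dimension $9$
(Chen, Ghomi and Wang \cite{CGW}) and in all dimensions (OpenAI
\cite{OpenAI}; see also Agnoletto, Da Silva, Nardulli and Resende
\cite{ADNR}).

Kloeckner and Kuperberg \cite[\S3.2]{KK} observed that curvature enters
Croke's proof only through G\"unther's inequality. They asked whether the
first comparison implies the second in every dimension, and they developed
this point of view in dimensions $2$ and $4$ in \cite{KK:prince}. In this
article we show that the answer is no.

\subsection{Candle conditions}

Let $M$ be a complete, simply connected Riemannian $n$-manifold without
conjugate points, and let $r$ be the distance from a point $p$. The
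\emph{candle function} is the density of the volume in polar coordinates at
$p$. Its logarithmic derivative is the mean curvature $\Delta r$ of the
geodesic spheres. Following \cite{KK}, $M$ is $\Candle(\kappa)$ if for every
$p$ the candle function is at least that of constant curvature $\kappa$, and
$M$ is $\LCD(\kappa)$ if the same is true of the logarithmic derivative. Thus
$\LCD(0)$ and $\LCD(-1)$ mean, respectively, that
$$\Delta r \ge \frac{n-1}{r} \qquad\text{and}\qquad
  \Delta r \ge (n-1)\coth r .$$

\subsection{The case of geodesic balls}

There is a simple reason to expect a positive answer. If $M$ is $\LCD(0)$,
then a geodesic ball of radius $r$, volume $V$ and boundary volume $A$
satisfies
$$A \ge n\omega_n r^{n-1}, \qquad nV \le rA,$$
where $\omega_n$ is the volume of the Euclidean unit ball. Eliminating $r$
gives $A^n \ge n^n\omega_n V^{n-1}$, which is the sharp Euclidean inequality.
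A counterexample must therefore be more efficient than every geodesic ball,
whatever its center.

\subsection{A counterexample}

\begin{theorem}\label{th:main}
There are constants $n_0$ and $c>0$ with the following property. For every
$n\ge n_0$ there is a complete smooth Riemannian metric on $\R^n$ which has no
conjugate points and is $\LCD(-1)$, and there is a compact smooth domain
$\Omega$ in it such that
$$\Vol(\partial\Omega)\le(1-c)\Vol(\partial B),$$
where $B$ is the Euclidean ball with the same volume as $\Omega$.
\end{theorem}

After rescaling, this refutes the $\Candle(\kappa)$ and $\LCD(\kappa)$
versions of the conjecture for every $\kappa\le0$.

Section~\ref{s:relations} relates the problem to the logarithmic Sobolev
inequality and states the result that we prove directly,
Theorem~\ref{th:lsi}. Section~\ref{s:applications} deduces
Theorem~\ref{th:main} and other consequences, and Section~\ref{s:proof}
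contains the construction.

\section{Relations between conditions}
\label{s:relations}

\subsection{Curvature and volume comparisons}

For $\kappa\le0$, G\"unther's inequality and an integration give
$$K\le\kappa\implies\LCD(\kappa)\implies\Candle(\kappa).$$
We will work with the condition that, for some $c>0$ and all centers,
\begin{equation}\label{e:strict}
\Delta(r^2/2)\ge n+c\min(r,r^2).
\end{equation}
Since $x\coth x\le1+\min(x,x^2)$, it implies $\LCD(\kappa)$ for some
$\kappa<0$, and so $\LCD(-1)$ after rescaling. It passes to finite Riemannian
products, because $\Delta(r^2/2)$ is additive.

\subsection{The logarithmic Sobolev deficit}

For $U\in C_c^\infty(M)$ with $\int U^2=1$, and for $\lambda>0$, let
$$\Def_\lambda(U)=\int_M\bigl(2\lambda|\nabla U|^2-U^2\log U^2\bigr)
  -n-\frac n2\log(2\pi\lambda).$$
Rescaling the metric reduces $\Def_\lambda$ to $\Def=\Def_1$. The sharp
logarithmic Sobolev inequality \cite{Gross} says that $\Def_\lambda\ge0$ in
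Euclidean space.

Suppose that $\Vol(\partial\Omega)\ge a\Vol(\partial B)$ for all compact
smooth $\Omega\subset M$, with $B$ as above. Then the Schwarz symmetrization
$U^*$ of $U$ satisfies $a^2\int|\nabla U^*|^2\le\int|\nabla U|^2$, and
$\Def_{a^2}(U^*)\ge0$ gives
\begin{equation}\label{e:symm}
\Def(U)\ge n\log a .
\end{equation}

\begin{theorem}\label{th:lsi}
For every sufficiently large $n$, there is a complete smooth metric on $\R^n$
without conjugate points which satisfies \eqref{e:strict} and admits a
function $U$ with $\Def(U)<0$.
\end{theorem}

\section{Applications}
\label{s:applications}

\subsection{Isoperimetric inequalities}

Let Theorem~\ref{th:lsi} hold for $n\ge n_0$, and fix one example in each
dimension from $n_0$ to $2n_0-1$. Every $n\ge n_0$ is the dimension of a
product $M$ of at least $n/2n_0$ of these examples. The deficit of a product
of functions is the sum of the deficits, so $M$ has a function with
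\begin{equation}\label{e:linear}
\Def(U)\le-c_0n,
\end{equation}
where $c_0>0$ does not depend on $n$. By \eqref{e:symm}, $a\le e^{-c_0}$. This
proves Theorem~\ref{th:main}.

\subsection{Heat kernels}

Bakry, Concordet and Ledoux \cite{BCL} proved that the sharp Euclidean
logarithmic Sobolev inequality on a manifold implies the Euclidean upper bound
$$p_t(x,y)\le(4\pi t)^{-n/2}$$
on its heat kernel. Theorem~\ref{th:lsi} shows that the converse is false.
Indeed, under $\LCD(0)$ the function $(4\pi t)^{-n/2}e^{-r^2/4t}$ is a
supersolution of the heat equation, so it bounds the minimal heat kernel from
above, as in \cite{CY}.

\subsection{Sobolev inequalities}

The best Euclidean constant in $\|U\|_{2n/(n-2)}^2\le A_n\|\nabla U\|_2^2$
satisfies $A_n\sim2/(\pi en)$. By Jensen's inequality, this Sobolev inequality
on $M$ would give $\int U^2\log U^2\le\frac n2\log(A_n\|\nabla U\|_2^2)$, and
hence
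$$\Def(U)\ge-\frac n2\log\frac{\pi enA_n}2=o(n).$$
So for large $n$ it also fails on the manifolds in \eqref{e:linear}.

\subsection{Small dimensions}

We have not estimated $n_0$, and our method would give a very large value.
Since $\Candle(0)$ does suffice when $n=2$ or $4$ \cite{Croke,KK:prince}, the
least dimension of a counterexample remains to be found.

\section{The proof}
\label{s:proof}

We build the metric on a bundle over a Euclidean ball of very large dimension
$k$. As $k\to\infty$, its geodesics and its logarithmic Sobolev inequality are
governed by a mechanical system on the fiber, which we call a model. This
device is adapted from Perelman \cite[\S6]{Perelman}. Throughout, $c$ and $C$
are positive constants that may change from line to line.

\subsection{Models}

Let $\zeta$ be a point of the unit ball, let $s=|\zeta|^2/2\in[0,\frac12]$,
and let $z\in\R^m$. A \emph{model} is a Lagrangian
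\begin{equation}\label{e:model}
L=\tfrac12g(\dot z-X\dot s,\dot z-X\dot s)+\alpha\dot s^2+\beta|\dot\zeta|^2
\end{equation}
on a compact domain defined by $0\le s\le\frac12$ and finitely many
inequalities $\phi_i(s,z)\le0$. The metric $g$, the vector field $X$ and the
functions $\alpha,\beta,\phi_i$ are smooth in $(s,z)$ near the domain, and
$X=0$ near $s=\frac12$. We set $\varpi=e^\beta\sqrt{\det g}$.

A \emph{geodesic} of the model is a path
$\gamma=(\zeta,z):[0,1]\to\R^2\times\R^m$ in the domain such that $\zeta$ is
affine and $z$ solves the Euler--Lagrange equation of $L$. We write
$|\dot\gamma|$ for the Euclidean norm and $\ell=|\dot\zeta|\le2$, so that
$$s(t)=s(0)+t\dot s(0)+t^2\ell^2/2 .$$
The model is \emph{simple} if the following hold along all geodesics.
\begin{enumerate}
\item[(a)] $\ddot P\ge c|\dot\gamma|^2$ for some smooth function $P(s,z)$. We
call such a function strictly convex.
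\item[(b)] $\ddot\phi_i\ge-C(|\phi_i||\dot\gamma|^2+|\dot\phi_i||\dot\gamma|)$
for each $i$.
\item[(c)] There are no conjugate points: $\partial z(1)/\partial\dot z(0)$ is
invertible.
\end{enumerate}
It is enough to check (a) when $\ell=0$, since we can add a multiple of $s$ to
$P$. With respect to Euclidean arclength, $u=\dot P/|\dot\gamma|$ satisfies
$u'\ge c-C|u|$, so geodesics have bounded length. Since
$|\ddot\gamma|\le C|\dot\gamma|^2$, the speeds $|\dot\gamma(t)|$ are then
bounded and comparable to $|\dot\gamma(0)|$, and the geodesics form a compact
family. By (b), for large $C$ the function
\begin{equation}\label{e:barrier}
F=CP-\sum_i\log(-\phi_i)
\end{equation}
is strictly convex where it is finite.

The \emph{excess} of a geodesic is
\begin{equation}\label{e:excess}
E(\gamma)=\Bigl[\Tr\frac{\partial\dot z}{\partial z}-m
 +\frac{\dd}{\dd t}\log\varpi-2\beta\Bigr]_{t=1}
 +\int_0^1\Bigl(2\beta+t^2L_s-t^2\frac{\dd}{\dd t}L_{\dot s}\Bigr)\dd t .
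\end{equation}
Here $\dot z(1)$ is viewed as a function of $z(1)$, with $z(0)$ and $\zeta$
fixed. We will see that $E$ is the limit of $\Delta(r^2/2)-n$. In particular
it vanishes to second order at constant geodesics. We say that $E$ is
\emph{positive} on a set of geodesics if $E\ge c|\dot\gamma(0)|^2$ there.

The \emph{deficit} $I$ of the model is the infimum of
$$\int\Bigl(2|\dd f|_g^2-f^2\log f^2
  +(\partial_s\log\varpi-\alpha-\beta)f^2\Bigr)\varpi\,\dd z
  -m-\frac m2\log2\pi ,$$
computed at $s=\frac12$, over smooth $f(z)$ supported where all $\phi_i<0$ and
satisfying $\int f^2\varpi\,\dd z=1$.

The \emph{product} of two models has the same $\zeta$, the product fiber, and
the sum of the Lagrangians. Products of simple models are simple, excesses
add, and the deficit of a product is at most the sum of the deficits.

One example will be used several times. Let $y\in\R$ and
$L=\mu(s)^2\dot y^2/2$, with $\mu>0$, $\mu'>0$ and $\mu''\ge0$. Then
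\begin{equation}\label{e:mass}
E=\frac{\dot J(1)}{J(1)}-1+\int_0^1t^2\mu\mu'\dot y^2\,\dd t,
\qquad J(t)=\mu(s(t))\int_0^t\mu^{-2} .
\end{equation}
Both $J$ and $\mu y$ solve $\ddot J=(\ddot\mu/\mu)J$, and $\ddot\mu\ge0$. So
$\dot J(1)\ge J(1)$, and $(\mu y)^2$ is convex along geodesics. Also
$y^2-R^2$ satisfies (b), because $\ddot y=-2(\dot\mu/\mu)\dot y$.

\subsection{Four propositions}

\begin{proposition}\label{p:realize}
If there is a simple model with $I<0$ whose excess is positive on all
geodesics, then Theorem~\ref{th:lsi} holds.
\end{proposition}

\begin{proposition}\label{p:collar}
Suppose that a simple model has $I<0$, and that for some $s_2<\frac12$ its
excess is positive on the geodesics with $s(1)\ge s_2$. Then there is a model
as in Proposition~\ref{p:realize}.
\end{proposition}

\begin{proposition}\label{p:short}
There are $\eta\in(0,1)$ and a simple model with $I<0$ whose excess is
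positive on the geodesics with $\ell\le\eta$ and $s(1)\ge\frac12-\eta$.
\end{proposition}

\begin{proposition}\label{p:long}
For all $\eta,\theta\in(0,1)$, there are a simple model and numbers
$Q\ge1/\theta$, $c>0$ and $s_2<\frac12$ such that $I\le\theta Q$, and such
that every geodesic with $s(1)\ge s_2$ satisfies
$$E\ge c|\dot\gamma(0)|^2-\theta Q\ell^2,
\qquad\text{and}\qquad E\ge Q\ \text{ if }\ \ell\ge\eta .$$
\end{proposition}

The last statement is the heart of the construction. It supplies excess on
long geodesics at an arbitrarily small cost in deficit.

\begin{proof}[Proof of Theorem~\ref{th:lsi}]
The model of Proposition~\ref{p:short} has $E\ge-C$ on all geodesics, by
compactness. Take the product of $\lfloor Q/2C\rfloor$ copies of it with the
model of Proposition~\ref{p:long}. If $\theta$ is small, there are at least
$Q/4C$ copies, so the deficit is negative. Consider a geodesic with $s(1)$
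close to $\frac12$. If $\ell\ge\eta$, then $E\ge Q/2$. If $\ell\le\eta$, the
copies contribute at least $cQ\ell^2$ with $c$ independent of $\theta$, and
half of their contribution absorbs $\theta Q\ell^2$. So
Propositions~\ref{p:collar} and~\ref{p:realize} apply.
\end{proof}

\subsection{From models to manifolds}

\begin{proof}[Proof of Proposition~\ref{p:realize}]
Let $\zeta\in\R^k$ and $n=k+m$, and give the domain the metric $g_k$ whose
kinetic energy is $k|\dot\zeta|^2/2+L$. It is Riemannian for large $k$, and
its volume density is $k^{k/2}\varpi_k$ with $\varpi_k=\varpi+O(1/k)$ in
$C^\infty$.

\emph{The excess.} Up to a rotation of $\zeta$, each geodesic of $g_k$ lies in
$\R^2\times\R^m$. It solves the Euler--Lagrange equation for $z$ together with
\begin{equation}\label{e:zeta}
\frac{\dd}{\dd t}\bigl((k+2\beta)\dot\zeta\bigr)
 =\Bigl(L_s-\frac{\dd}{\dd t}L_{\dot s}\Bigr)\zeta .
\end{equation}
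Solved for the accelerations, these equations are smooth in $1/k$, and at
$1/k=0$ they are those of the model. In each of the other $k-2$ directions,
the Jacobi field $J$ with $J(0)=0$ and $\dot J(0)=1$ solves the same linear
equation \eqref{e:zeta}. So $J=t+O(t/k)$. Multiplying the equation by $t$ and
integrating gives
$$k\bigl(\dot J(1)-J(1)\bigr)=-2\beta|_{t=1}
 +\int_0^1\Bigl(2\beta+t^2L_s-t^2\frac{\dd}{\dd t}L_{\dot s}\Bigr)\dd t
 +O(1/k).$$
The gradient of $r^2/2$ is the field of final velocities $\dot\gamma(1)$. Its
divergence is
$$\Delta(r^2/2)=2+\Tr\frac{\partial\dot z}{\partial z}
 +(k-2)\frac{\dot J(1)}{J(1)}+\frac{\dd}{\dd t}\log\varpi_k+O(1/k).$$
Hence $\Delta(r^2/2)-n\to E$, smoothly in the initial data.

Add $-\log(1-2s)$ to the function $F$ in \eqref{e:barrier}, and fix any
sublevel set. On it, for large $k$, the function $F$ is strictly convex for
$g_k$ and there are no conjugate points. Since $\Delta(r^2/2)-n$ vanishes to
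second order at constant geodesics, smooth convergence also gives
\begin{equation}\label{e:local}
\Delta r\ge\frac{n-1}r+cr
\end{equation}
along every geodesic segment in that set, with $c=c(k)>0$.

\emph{The deficit.} Take $f$ showing that $I<0$, take $\lambda<1$ close to
$1$, and define $U$ by
$$U=(2\pi\lambda)^{-k/4}e^{-ks/2\lambda}f(z)
  \sqrt{\varpi(\tfrac12,z)/\varpi_k(s,z)} .$$
Under the measure $U^2\dd\Vol$, the variable $\zeta$ is Gaussian with variance
$\lambda/k$. So $2ks/\lambda$ has mean $k$, and we may cut $U$ off to a
neighborhood of $s=\lambda/2$ with exponentially small errors. There $X=0$ and
$|\nabla s|^2=2s/(k+2\beta+4s\alpha)$. Therefore
\begin{multline*}
2\lambda\frac{|\nabla U|^2}{U^2}-\log U^2
=\frac{2ks}\lambda+\frac k2\log2\pi\lambda
 +2s\,\partial_s\log\varpi-\frac{2s}\lambda(\beta+2s\alpha)\\
 +2\lambda\frac{|\dd_zU|_g^2}{U^2}
 -\log\frac{f^2\varpi(\frac12,z)}{\varpi}+O(1/k).
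\end{multline*}
As $k\to\infty$ and then $\lambda\to1$, the number $\Def_\lambda(U)$ tends to
the value at $f$ of the functional that defines $I$. Fix $\lambda$ so that it
is negative for all large $k$. Subtract a constant from $F$ so that $F<0$ on
the support of $U$, and fix any $k$ so large that \eqref{e:local} holds on
$\{F\le1\}$. If this set is disconnected, the normalized restriction of $U$ to
some component still has negative deficit, and we keep that component. By
strict convexity, $F$ then has a single critical point and its sublevel sets
are balls.

\emph{Completion.} We surround $\{F\le0\}$ by very negative curvature, in the
spirit of Gulliver \cite{Gulliver}. For large $A$ and then small $\delta$,
choose a smooth convex function $u$ with $u(x)=0$ for $x\le0$ and
$$u(x)=u(\delta)-\log\bigl(1-A(x-\delta)\bigr)\qquad\text{for }x\ge\delta.$$
Then $\tilde g=e^{2u(F)}g_k$ is complete on $M=\{F<\delta+1/A\}\cong\R^n$. The
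curvature of a plane $\Pi$ is
$$\tilde K=e^{-2u}\Bigl(K-u'\Tr_\Pi\Hess F
  -(u''-u'^2)\bigl|\dd F|_\Pi\bigr|^2-u'^2|\dd F|^2\Bigr).$$
Thus $\tilde K\le e^{-2u}K$ everywhere. Also $\tilde K\le-\Lambda^2$ on
$\{F\ge\delta\}$, where $\Lambda\to\infty$ with $A$, provided that $A\delta$
is small.

Along a $\tilde g$-geodesic, $\ddot F\ge c|\dot\gamma|^2-2u'\dot F^2$. So the
geodesic meets $\{F\le\delta\}$, if at all, in one interval $[a,b]$. On this
interval $e^{2AF}$ is strictly convex, uniformly in $\delta$. Hence $b-a$ is
bounded, and the time spent in $\{0\le F\le\delta\}$ is $O(\sqrt\delta)$. The
two connections differ only there, and by a bounded amount. It follows that,
as $\delta\to0$, the geodesic and its parallel frame are uniformly close on
$[a,b]$ to those of a $g_k$-geodesic. The latter extends to $[a-d,b+d]$ inside
$\{F\le1\}$, with $d>0$ independent of $A$. If $\Lambda$ is large, the Jacobi
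operators therefore satisfy $\tilde R\le R+\theta$ on $[a-d,b+d]$, for any
prescribed $\theta>0$.

Let $H_{t_0}$ solve $H'+H^2+R+\theta=0$ with a pole at $t_0$. Fix $\theta$ so
small that $H_{t_0}$ exists up to $b+d$ and that its trace satisfies
\eqref{e:local} with $c/2$ in place of $c$. Let $\tilde H$ be the shape
operator of the $\tilde g$-spheres centered at $\gamma(t_0)$. We use the
Riccati comparison theorem \cite{EH}: decreasing the Jacobi operator or
increasing the initial value increases the solution, which then exists at
least as long.

Before time $a$, and at all times if the geodesic does not meet
$\{F\le\delta\}$ after $t_0$, we have $\tilde H\ge\Lambda\coth\Lambda r$. If
$a-d\le t_0\le b$, then $\tilde H\ge H_{t_0}$ up to time $b+d$. If $t_0<a-d$,
then $\tilde H(a)\ge\Lambda\ge H_{a-d}(a)$, so $\tilde H\ge H_{a-d}$ on
$[a,b+d]$. In both cases $\tilde H(b)\ge-C$, with $C$ independent of
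$\Lambda$. So for large $\Lambda$ we have $\tilde H\ge\Lambda/2\ge1+1/d$ after
time $b+d$. Thus $M$ has no conjugate points and
$\Delta r\ge(n-1)/r+c\min(r,1)$, which is \eqref{e:strict}. Finally we rescale
to make $\lambda=1$.
\end{proof}

\subsection{Repairing the interior}

One extra dimension, very thin and very negatively curved in the interior,
repairs all geodesics that end there.

\begin{proof}[Proof of Proposition~\ref{p:collar}]
Choose $s_2<s_3<s_4<s_5<\frac12$. Let $\vartheta(s)\ge0$ be a cutoff equal to
$1$ for $s\le s_3$ and to $0$ for $s\ge s_4$. Let $\mu_0$ be smooth and
convex, with $\mu_0=0$ for $s\le s_5$ and $\mu_0(\frac12)=1$. Add a variable
$y$ and set
$$L'=L+\tfrac12\mu^2\dot y^2+\tfrac12\Lambda\vartheta y^2|\dot\gamma|^2,
\qquad\mu=1+s+\mu_0/\eps,$$
where $\gamma=(\zeta,z)$ denotes the old variables. The new domain is given by
$y^2\le\eps^2$ and $F+\mu^2y^2\le C_1$, with $F$ as in \eqref{e:barrier}.

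Near $s=\frac12$ the Lagrangian is a product. In the variable $y/\eps$, the
new factor has a deficit bounded above independently of $\eps$, $\Lambda$ and
the given model. So we first replace the given model by a high power of
itself, and then the new deficit is negative for large $C_1$. For small
$\eps$, the function $F+\mu^2y^2$ is strictly convex. This follows from the
product structure where $s\ge s_4$, and by continuity from $y=0$ elsewhere.
The equation $(\mu^2\dot y)\dot{}=\Lambda\vartheta|\dot\gamma|^2y$ shows that
$y^2-\eps^2$ satisfies (b). It remains to check (c) and positivity.

For geodesics contained in $\{s\ge s_4\}$, both follow from \eqref{e:mass}.
Any other geodesic spends a time interval of length bounded below in
$\{s\le s_5\}$, where $L'$ does not depend on $\eps$. On this interval its
velocity is bounded, by strict convexity. There $y$ solves a linear equation
with bounded coefficients and $|y|\le\eps$, so $\dot y=O(\eps)$. Hence
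$(\zeta,z)$ is $O(\eps)$-close to a geodesic $\gamma_0$ of $L$. In position
and momentum coordinates, the Jacobi equation has coefficients bounded
independently of $\eps$. It is $O(\eps)$-close to the direct sum of the Jacobi
equation of $\gamma_0$ and
$$(\mu^2\dot\xi)\dot{}=\Lambda\vartheta|\dot\gamma_0|^2\xi .$$
The solution with $\xi(0)=0$ and $\mu^2\dot\xi(0)=1$ has $\xi(1)\ge c$. So (c)
holds for small $\eps$. Moreover, with $J=\mu\xi$,
$$E'\ge E(\gamma_0)+\frac{\dot J(1)}{J(1)}-1-O(\eps),\qquad
 \ddot J=\Bigl(\frac{\ddot\mu}\mu
  +\frac{\Lambda\vartheta|\dot\gamma_0|^2}{\mu^2}\Bigr)J,$$
and there is no error term when $y\equiv0$.

We always have $\dot J(1)\ge J(1)$. If $s(1)\le s_2$, then $\vartheta=1$ on a
final time interval of length at least $(s_3-s_2)/2$. Sturm comparison then
gives $\dot J(1)/J(1)-1\ge c\min(x,x^2)$, where
$x=\sqrt\Lambda\,|\dot\gamma_0(0)|$. Since speeds are bounded and
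$E(\gamma_0)\ge-C|\dot\gamma_0(0)|^2$, we can fix $\Lambda$ so that in all
cases
$$E'\ge c|\dot\gamma_0(0)|^2-O(\eps).$$
This gives positivity for small $\eps$, except near the constant geodesics
with $y=0$ and $s\le s_4$. Near those, $E'$ does not depend on $\eps$. Its
quadratic part in the velocity has no terms mixing $\dot y$ and $\dot\gamma$,
by the symmetry $y\mapsto-y$. It is positive definite in $\dot\gamma$ by the
estimate above. By \eqref{e:excess}, the coefficient of $\dot y^2$ is
$\frac13(\mu\mu'+\Lambda\vartheta(1+\Tr g^{-1}))>0$. So $E'$ is positive there
too.
\end{proof}

\subsection{A model with negative deficit}

The source of the deficit is that Perelman's $\mathcal W$-functional takes
negative values at second order in the curvature; Cheng \cite{Cheng} gives the
general expansion. We compute it directly in one example.

\begin{proof}[Proof of Proposition~\ref{p:short}]
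Let $m$ be large and even, and let $\eps\to0$ with $m$ fixed. On
$\R^m=\mathbb C^{m/2}$, with $\rho=|x|$, put
$$\bar g=|\dd x|^2+\eps\langle ix,\dd x\rangle^2,\qquad
 b=\frac m4+\frac{C_1}m(\rho^2-m)^2,\qquad B=\Ric_{\bar g}+\eps^2b\,\bar g .$$
The model has $X=0$, $\beta=0$, and
$$g=\bar g+(2s-1)B,\qquad
 \alpha=\tfrac12\Tr B-\eps^2+\Lambda(\tfrac12-s),$$
with traces taken for $\bar g$. Its domain is $s+\rho^2/R^2\le1$, where
$R=\log(1/\eps)$. We write $\tilde O$ for a bound up to powers of $R$. The
geodesic equation does not involve $\Lambda$, and its coefficients and their
derivatives are $\tilde O(\eps)$. So the model is simple.

\emph{Geodesics with $\ell=0$ and $s=\frac12$.} These are geodesics of
$\bar g$. Let $H$ solve the Riccati equation along one of them, with a pole at
$t=0$. Integrating
$$\frac{\dd}{\dd t}(t^2\Tr H-mt)=-|tH-1|^2-t^2\Ric(\dot x,\dot x)$$
and using \eqref{e:excess}, we obtain
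$$E=\Tr H(1)-m+\int_0^1t^2B(\dot x,\dot x)\,\dd t
 =\int_0^1\bigl(\eps^2t^2b\,|\dot x|_{\bar g}^2-|tH-1|^2\bigr)\dd t .$$
To first order in $\eps$, the Jacobi operator has the single non-zero
eigenvalue $-3\eps|\dot x|^2$, in the direction $i\dot x$. So, with
$v=\dot x(0)$,
$$E=\eps^2|v|^2\Bigl(\int_0^1t^2b(x(0)+tv)\,\dd t-\frac{|v|^2}5
  +\tilde O(\eps)\Bigr).$$
Along the line, $\rho^2-m$ is a quadratic polynomial with leading coefficient
$|v|^2$. So the integral is at least $m/12+cC_1|v|^4/m$, with $c$ absolute. We
fix an absolute constant $C_1$ for which this exceeds $m/24+|v|^2/5$. Then $E$
is positive on these geodesics.

\emph{Nearly constant geodesics.} The quadratic part of $E$ at a constant
geodesic with $s=\frac12$ is a multiple of $\ell^2$ plus a quadratic form in
$(\dot s,\dot x)$. To find the multiple, take $\dot s(0)=0$ and
$\dot x(0)=0$. Then $g=\bar g+\ell^2t^2B$ along the geodesic, and up to higher
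order \eqref{e:excess} gives
$$E=\bigl(-\tfrac23\Tr B+\Tr B-\tfrac23\alpha\bigr)\ell^2
  =\tfrac23\eps^2\ell^2 .$$
The quadratic form is positive on $\dot s=0$ by the previous step, and
$\Lambda$ adds $\Lambda\dot s^2/3$ to it. So the quadratic part is positive
definite for large $\Lambda$. Compactness now gives $\eta$.

\emph{The deficit.} At $s=\frac12$ we have $\varpi=\sqrt{1+\eps\rho^2}$ and
$$\partial_s\log\varpi-\alpha=\tfrac12\Scal+\tfrac12\eps^2mb+\eps^2 .$$
The spheres $\rho=\text{const}$ are Berger spheres, with Hopf fibers stretched
by $\varpi$. This gives
$$\Scal=-(m-2)\eps-\frac{2\eps}{\varpi^4}-\frac{2m\eps}{\varpi^2}
 =-3m\eps+(2m+4)\eps^2\rho^2+O(\eps^3\rho^4).$$
Choose $f$ so that $f^2\varpi\,\dd x$ is the standard Gaussian measure, and
write $\langle\cdot\rangle$ for its mean. Cutting $f$ off to the domain costs
$O(e^{-cR^2})=o(\eps^2)$. With $h=\partial_\rho\log\varpi$, we get
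$$I\le\bigl\langle\rho h+\tfrac12h^2+\log\varpi+\tfrac12\Scal\bigr\rangle
 +\tfrac12\eps^2m\langle b\rangle+\eps^2+o(\eps^2).$$
Since $\langle\rho^2\rangle=m$ and $\langle\rho^4\rangle=m(m+2)$, the first
term is
$$\bigl\langle\tfrac32\eps(\rho^2-m)
 +\eps^2\bigl((m+\tfrac52)\rho^2-\tfrac54\rho^4\bigr)\bigr\rangle+O(\eps^3)
 =-\tfrac14m^2\eps^2+O(\eps^3).$$
Also $\langle b\rangle=m/4+2C_1$. So $I\le\eps^2(-m^2/8+C_1m+1+o(1))$, which is
negative.
\end{proof}

\subsection{A cubic Hamiltonian}

We turn to Proposition~\ref{p:long}. We first obtain the gain from a
Hamiltonian that is not quadratic. Set
$$d=\eta^2/32,\qquad s_1=\tfrac12-2d,\qquad s_2=\tfrac12-d .$$
Let $\cK$ be the compact set of base segments $\zeta$ that meet
$\{s\le s_1\}$ and have $s(1)\ge s_2$. They have $\ell\ge d$ and
$\dot s(1)>0$. Every segment with $\ell\ge\eta$ meets $\{s<s_1\}$, at its
midpoint. Let $w(s)$ be smooth, with $w'<0$ for $s<s_1$ and $w=0$ for
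$s\ge s_1$.

Let $\sD=2\,\partial/\partial(\ell^2)$, taken with $s(0)$ and $\dot s(0)$
fixed. Then $\sD s=t^2$ and $\sD\dot s=2t$. If $\alpha$, $\beta$ and $X$
vanish near $\gamma(1)$, the integral in \eqref{e:excess} equals
\begin{equation}\label{e:DS}
\int_0^1(2\beta+t^2L_s+2tL_{\dot s})\,\dd t=\sD S,
\end{equation}
where $S$ is the action between fixed values of $z(0)$ and $z(1)$. For a
translation-invariant Hamiltonian with time integral $|p|^2/2+G(p)$, the
action is the Legendre transform of that integral. We therefore define
$$\cE(G)=\Tr(1+D_p^2G)^{-1}-m-\sD G .$$

\begin{lemma}\label{l:cubic}
There is an absolute constant $C_0$ such that the following holds whenever
$\sup w$ is less than a small absolute constant. For each $\theta\in(0,1)$
there are arbitrarily large $m$, numbers $b>0$ and $Q_0\ge1/\theta$, and a
smooth function $\chi$ on $\R^m$ with bounded Hessian, such that
$$\chi(0)=0,\qquad|\nabla\chi(p)|\le C_0|p|,\qquad D^2\chi\ge-C_0,$$
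and such that
$$G(p)=\int_0^1w(s)\bigl(\dot s^2\chi(p/\dot s)+b\ell^2\bigr)\dd t$$
has the following property. For all segments in $\cK$ and all
$|p|\le10\sqrt m$, we have $\cE(G)\ge-\theta Q_0$, and $\cE(G)\ge Q_0$ if
$\ell\ge\eta$.
\end{lemma}

The idea comes from bodies of constant width. Adding an odd function to the
support function of a wave front does not change its widths. It does separate
the principal radii of curvature, which raises the mean curvature at second
order. An even term controls the first-order effect.

\begin{proof}
\emph{The function.} Let $m=3q^2$, view $\R^m$ as the space of triples of
$q\times q$ matrices, and let $\psi(\xi_1,\xi_2,\xi_3)=\Tr(\xi_1\xi_2\xi_3)$.
On the unit sphere, $\psi$, $|\nabla\psi|$ and the operator norm of $D^2\psi$
are at most $2$, while
\begin{equation}\label{e:psi}
\Tr D^2\psi=0,\qquad\Tr(D^2\psi)^2=2q .
\end{equation}
For a small $\nu>0$, let $\Phi$ be smooth, even and convex, with
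$|\Phi'|\le2$ and $\Phi(u)=qu^2/2\nu$ for $|u|\le\nu/q$. Let $\omega$ be
smooth and concave, with $\omega(x)=x$ on $[0,\frac12]$ and $\omega$ constant
on $[1,\infty)$. Writing $\rho=|\xi|$ and $u=\psi(\xi/\rho)$, set
$$h(\sigma,\xi)=\rho^2\Phi(u)+\tfrac14\sigma\rho\,\omega(\rho/|\sigma|)\,u,
\qquad\chi(p)=m\,h(1,p/\sqrt m).$$
The function $h$ is even and homogeneous of degree $2$ in $(\sigma,\xi)$. Its
gradient in $\xi$ is $O(\rho)$, and its Hessian in $\xi$ is
$\rho^2\Phi''\,\nabla u\otimes\nabla u+O(1)$, with absolute constants. It is
singular at $\xi=0$; we remove the singularity at the end.

\emph{Integration along a segment.} Put $p=\ell\sqrt m\,\xi$, so that
$\rho\le10/d$. Parametrize the segment by $\sigma=\dot s/\ell\in[-1,1]$, which
starts at $a=\dot s(0)/\ell$. Then $s=s(0)+(\sigma^2-a^2)/2$, and
$$G=\ell(m\Gamma+bW),\qquad\Gamma=W\rho^2\Phi(u)+\rho Mu,$$
where
$$W=\int_a^\infty w\,\dd\sigma\le\ell\sup w,\qquad
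 M=\frac14\int_{|a|}^\infty w\sigma\,\omega(\rho/\sigma)\,\dd\sigma
  =\frac14\int_{s(0)}^\infty w\,\omega(\rho/\sigma)\,\dd s .$$
These are functions of $s(0)$, $a$ and $\rho$. Since $\sD\ell=1/\ell$ and
$\sD(a\ell)=0$,
\begin{equation}\label{e:DG}
-\ell\,\sD G=m(\xi\cdot\nabla\Gamma-\Gamma+a\Gamma_a)+b\Psi,
\qquad\Psi=aW_a-W .
\end{equation}
Integration by parts gives
\begin{equation}\label{e:Psi}
W_*:=W+aW_a=\int_a^\infty(\sigma-a)^2|w'|\,\dd\sigma,\qquad
\Psi=2\int_a^\infty(s(0)-s)|w'|\,\dd\sigma .
\end{equation}
Let $N=M/\rho$ and $Z=(1-\rho^2)M_\rho-\rho aM_a$. We have $0\le\omega'\le1$,
and $a^2\le\sigma^2\le1$ in the integral for $M$. So
$-\rho M_\rho\le aM_a\le0$, and $M_\rho=0$ for $\rho\ge1$. Hence
\begin{equation}\label{e:NZ}
0\le N\le W/4,\qquad0\le(1-\rho^2)M_\rho\le Z\le M_\rho\le W/4 .
\end{equation}

\emph{The Hessian.} Let $\cT$ be a subspace of codimension $2$ orthogonal to
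$\xi$ and $\nabla\psi(\xi)$. As a quadratic form on $\cT$,
$$\ell D_p^2G=D^2\Gamma=Y\,D^2\psi(\xi/\rho)-e\,\mathrm{Id},$$
where
$$Y=W\Phi'+N,\qquad e=W(3u\Phi'-2\Phi)+(2N-M_\rho)u .$$
Because $w$ is small, $D_p^2G\ge-\frac12$, and its restriction to $\cT$ has
norm at most $\frac12$. Restricting a positive definite form to a subspace
decreases the trace of its inverse. Also $(1+x)^{-1}\ge1-x+x^2/2$ for
$|x|\le\frac12$. With \eqref{e:psi}, \eqref{e:DG} and $\ell\le2$, this gives
$$\ell\,\cE(G)\ge m\cF+\tfrac12qY^2+b\Psi-O(1),$$
where the error is bounded by an absolute constant and
$$\cF=e+\xi\cdot\nabla\Gamma-\Gamma+a\Gamma_a
 =W(3u\Phi'-2\Phi)+(2N-Z)u+\rho^2W_*\Phi .$$
We take $b=\kappa q$ and write the estimate as
\begin{equation}\label{e:T}
\ell\,\cE(G)/q\ge T+\kappa\Psi-O(1/q),\qquad T=3q\cF+Y^2/2 .
\end{equation}

\emph{The sign of $T$.} If $W=0$, then $T=0$. Suppose that $W>0$. If
$|u|\ge\nu/q$, then $3u\Phi'-2\Phi\ge u\Phi'\ge|u|$, so $T\ge3\nu W/2$ by
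\eqref{e:NZ}. If $|u|\le\nu/q$, then $qu=\nu(Y-N)/W$ and
$\cF=(2Y-Z)u+\rho^2W_*\Phi$. By \eqref{e:NZ},
$(2Y-Z)(Y-N)\ge ZN-W|Y|$. Since $3\nu|Y|\le Y^2/4+9\nu^2$, we obtain
\begin{equation}\label{e:window}
T\ge\frac{Y^2}4-9\nu^2
 +3\nu\Bigl(\frac{ZN}W+\frac{\rho^2W_*(Y-N)^2}{2W^2}\Bigr).
\end{equation}
In particular $T\ge-9\nu^2$ in all cases.

Now suppose that $s(0)\le s_1-\delta$ for some $\delta>0$. Then $W$, $W_*$ and
$N$ are bounded below by positive constants, and so is $Z$ for small $\rho$.
None of these functions depends on $q$ or $\nu$. If $|Y|\ge N/2$, the first
term of \eqref{e:window} is bounded below. Otherwise the bracket is. So for
small $\nu$,
\begin{equation}\label{e:deep}
T\ge c_\delta\nu\qquad\text{when }s(0)\le s_1-\delta,
\end{equation}
with $c_\delta>0$ independent of $q$ and $\nu$.

\emph{The choice of constants.} By \eqref{e:Psi}, $\Psi\ge0$ on the segments
of $\cK$ with $s(0)\ge s_1$. On those which also have $\ell\ge\eta$, it has a
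positive minimum $\Psi_0$. Choose $\delta$ so that, when $s(0)\ge s_1-\delta$,
we have $\Psi\ge-\theta d\Psi_0/16$, and $\Psi\ge\Psi_0/2$ if $\ell\ge\eta$.
Set
$$\kappa=\frac{c_\delta\nu}{2\max_{\cK}|\Psi|},\qquad
 Q_0=\frac{q\kappa\Psi_0}8 .$$
Take $\nu$ small and then $q$ large, so that $Q_0\ge1/\theta$ and the total
error $9\nu^2+O(1/q)$ is less than $\kappa\theta d\Psi_0/16$. If
$s(0)\ge s_1-\delta$, both claims follow from \eqref{e:T} and
$d\le\ell\le2$. If $s(0)\le s_1-\delta$, then \eqref{e:deep} gives
$T+\kappa\Psi\ge\kappa\Psi_0$, so $\cE(G)\ge Q_0$.

\emph{Smoothing.} With $q$ fixed and $\eps_0\to0$, replace $h$ by
$$\Theta_1\Bigl(\frac\rho{\eps_0^2|\sigma|}\Bigr)h
 +C\eps_0^2\sigma^2\,\Theta_2\Bigl(\frac\rho{\eps_0|\sigma|}\Bigr).$$
Here $\Theta_1\ge0$ vanishes near $0$ and equals $1$ on $[1,\infty)$, while
$\Theta_2$ is non-increasing, equals $-x^2/2$ on $[0,1]$, and is constant on
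$[2,\infty)$. Then $\chi$ is smooth and satisfies the stated bounds. On $\cT$,
the Hessian of the first term is bounded by an absolute constant, and we let
$C$ exceed that constant by $1$. The Hessian of the second term on $\cT$ is a
non-positive multiple of the identity, equal to $-C$ when
$\rho\le\eps_0|\sigma|$.

If $\rho\ge\eps_0^2$, then $\Theta_1=1$. The new term only increases the trace
of the inverse on $\cT$, and it changes \eqref{e:DG} by $O(m\eps_0^2)$. So
\eqref{e:T} persists. If $\rho\le\eps_0^2$, the first term of \eqref{e:DG} is
$O(m\eps_0^2)$, and $D^2\Gamma\le-W+O(\eps_0)$ on $\cT$. So \eqref{e:T} holds
with $3qW$ in place of $T$. This quantity is non-negative, and it satisfies
\eqref{e:deep} because $q$ is large.
\end{proof}

\subsection{Sharing an auxiliary variable}

A convex Hamiltonian can be produced from a Riemannian one by minimizing over
a nearly massless variable $v\in\R^m$. The excess loses $m$ in the process,
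which is more than Lemma~\ref{l:cubic} gains. We therefore let many copies of
the Hamiltonian take turns using the same $v$.

\begin{proof}[Proof of Proposition~\ref{p:long}]
We may assume that $\theta\le1/6$. Let $\delta>0$ be small, depending only on
$\eta$. Put $C_1=C_0/\delta$, choose $w$ with $C_1\sup w\le\delta/2$, and
apply Lemma~\ref{l:cubic}. The function $V(p)=C_1|p|^2/2+\chi(p)$ and its
Legendre transform $V^*$ are smooth and uniformly convex. The fiber variable
is $z=(x_1,\dots,x_j,v)\in(\R^m)^{j+1}$, and
$$L=\sum_{i=1}^j\Bigl(\frac{|\dot x_i-\lambda_i\dot s\,v|^2}{2A}
  +\lambda_i\,\Xi\,V^*(v)-bw|\dot\zeta|^2\Bigr)
  +\frac{\mu^2}2|\dot v|^2+\Upsilon|\dot\zeta|^2 ,$$
where
\begin{gather*}
\Xi=\dot s^2+\eps_1^2|\dot\zeta|^2,\qquad
\lambda_i=w(s)\,\Theta(s/\eps_2-i/j),\\
A=1-C_1w-\eps_3s,\qquad\mu=\eps(1+s)+\mu_0(s).
\end{gather*}
This has the form \eqref{e:model}. The function $\Theta\ge0$ is smooth and
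$1$-periodic, has mean $1$, and is supported in $(0,1/j)$ modulo $1$. Thus the
$\lambda_i$ have disjoint supports. The function $\mu_0$ is smooth and convex,
vanishes exactly for $s\le s_1$, and has $\mu_0(\frac12)=1$. The wall
$\Upsilon$ is defined in Step 3. We choose $j$ first, and then the small
numbers $\eps_1,\eps_2,\eps_3,\eps$ in that order. The domain will exhaust the
interior of the set $\mathcal D$ on which
$$\phi_i=|x_i|^2/m+s-5\le0\quad(1\le i\le j),\qquad\phi_0=|v|^2-R^2\le0,$$
where $R\ge1$ is chosen in Step 2.

Near $s=\frac12$, the Lagrangian is a sum of terms of the type
\eqref{e:mass}. A truncated Gaussian shows that each $x_i$ contributes at most
$1$ to the deficit, since $m$ is large. The contribution of $v$ is bounded in
terms of $m$ and $\mu_0$ alone. We choose $j\ge\max(m,2)$ greater than this
bound, so that
\begin{equation}\label{e:I}
I\le2j .
\end{equation}

\emph{Step 1: the reduced problem.} Omit the last two terms of $L$, and
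minimize the action over $x_i$ and $v$, with the endpoints of each $x_i$
fixed. Since the $\lambda_i$ have disjoint supports, the blocks decouple. The
momentum $p=(\dot x_i-\lambda_i\dot sv)/A$ of the $i$th block is constant, and
$v=\nabla V(\dot sp/\Xi)$ where $\lambda_i>0$. The action of the block is the
Legendre transform of $|p|^2/2+G_i(p)$, where
$$G_i=\int_0^1\bigl(\lambda_if+\tfrac12(A-1)|p|^2+bw\ell^2\bigr)\dd t,
 \qquad f=\Xi\,V(\dot sp/\Xi).$$
We claim that the parameters can be chosen so that $\cE(G_i)$ is as close as
we like to $\cE(G)$, uniformly for segments in $\cK$ and $|p|\le10\sqrt m$.

First replace $\lambda_i$ by $w$ and let $\eps_1\to0$. The functions $f$,
$D_p^2f$ and $\partial f/\partial(\ell^2)$ stay bounded. Away from $\dot s=0$
they converge uniformly to the corresponding expressions for
$C_1|p|^2/2+\dot s^2\chi(p/\dot s)$. This is enough, because $\ddot s=\ell^2$
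and an integration by parts give
$$\sD\int_0^1wf\,\dd t=\int_0^1\Bigl(t^2w'f-\frac2{\ell^2}(tw)\dot{}\,f
  +2w\frac{\partial f}{\partial(\ell^2)}\Bigr)\dd t .$$
Next fix $\eps_1$. Then $f=\dot sf_1$ with $f_1$ smooth, so
$\int t^2\lambda_i'f\,\dd t=-\int\lambda_i(t^2f_1)\dot{}\,\dd t$. Hence both
$D_p^2\int\lambda_if$ and $\sD\int\lambda_if$ are integrals of
$\lambda_i(s(t))$ against functions in a compact family. As $\eps_2\to0$, the
bounded functions $\lambda_i(s(t))$ converge weakly to $w(s(t))$, uniformly
over $\cK$, because $\ddot s\ge d^2$. Taking $\eps_3$ small proves the claim.

\emph{Step 2: reduced minimizers stay in $\mathcal D$.} Take a segment in
$\cK$ and endpoints in $\mathcal D$. We have
$$\dot x_i=Ap+\lambda_i\dot s\,\nabla V(\dot sp/\Xi)=\varsigma\,(p+p'(t)),
\qquad\varsigma=A+C_1\lambda_i\dot s^2/\Xi,\quad|p'|\le\delta|p| .$$
Here $\varsigma\ge1-\delta$ and $\int_0^1\varsigma\le1+\delta$, for small
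$\eps_2$ and $\eps_3$. It follows that $|p|\le10\sqrt m$, and we choose $R$
greater than all the resulting values of $|v|$. The function
$\tau(t)=\int_0^t\varsigma/\int_0^1\varsigma$ satisfies
$\tau\ge(1-2\delta)t$ and $|\tau-t|\le2\delta$. The point $x_i(t)$ is within
$C\delta\tau\sqrt m$ of $(1-\tau)x_i(0)+\tau x_i(1)$. So, with $C$ absolute,
$$\phi_i(t)\le(t-\tau)\bigl(s(1)-s(0)\bigr)+C\delta\tau
  -\tfrac12\ell^2t(1-t).$$
Suppose that $s(t)\le s_1$. Then $\ell(1-t)\ge d$, so the last term is at most
$-d^2t/2$. If $s(1)-s(0)\ge d/2$, the right side decreases with $\tau$, so it
is at most $C\delta t-d^2t/2$. Otherwise $s(0)\ge s_1+d/2$, so $t\ge d/4$ and
the right side is at most $C\delta-d^3/8$. In both cases $\phi_i(t)\le0$ for
small $\delta$. On the remaining time intervals $\phi_i$ is convex in $t$, for
small $\eps_3$. So $\phi_i\le0$ throughout.

\emph{Step 3: the domain and the wall.} Where $s\ge s_1+d/2$, the Lagrangian
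without $\Upsilon$ is a sum of terms of the type \eqref{e:mass}. There it
satisfies (a) with $P=|z|^2+Cs$, and (b) with $\phi_0,\dots,\phi_j$, uniformly
in $\eps$. Let $F$ be the resulting function \eqref{e:barrier}, regarded on
the whole interior of $\mathcal D$. In the linear coordinates $(\zeta,z)$ it
is convex, with $D_z^2F>0$, and it increases with $s$. We take the domain to
be $\{F\le1/\eps\}$, and we set
$$\Upsilon=\eps\,\vartheta(s)\,e^{\Lambda(F-1/\eps)} .$$
Here $0\le\vartheta\le1$ is a fixed cutoff, equal to $1$ for $s\le s_1+d/2$
and to $0$ near $[s_2,\frac12]$. On the domain, $\Upsilon$ is convex in $z$,
and
\begin{equation}\label{e:wall}
0\le\Upsilon\le\eps,\qquad\partial_s\Upsilon\ge-C\eps .
\end{equation}

Geodesics with $\ell=0$ are straight lines, which gives (a). The Lagrangian is
convex in $(z,\dot z)$ and strictly convex in $\dot z$. This gives (c), and it
shows that each geodesic minimizes the action among paths in the domain over
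the same base segment. On $\{F=1/\eps\}$ we have $\dd_zF\ne0$, and the wall
adds $\eps\vartheta\Lambda|\dd_zF|_g^2\ell^2$ to $\ddot F$. The rest of
$\ddot F$ is positive definite where $\vartheta<1$. Everywhere it is at least
$c|\dot z|^2-C\ell|\dot\gamma|$, with constants independent of $\Lambda$. So
for large $\Lambda=\Lambda(\eps)$, the function $F$ is strictly convex near
$\{F=1/\eps\}$, which gives (b). The model is simple.

\emph{Step 4: the excess.} Let $s(1)\ge s_2$. Then \eqref{e:DS} applies, and
$\Tr\partial\dot z/\partial z=\Tr(g^{-1}D^2S)$. The Hessian $D^2S$ is the
minimum of the second variation over fields that vanish at $t=0$ and have a
given value at $t=1$. Omitting convex terms from the second variation can only
decrease it.

If the geodesic lies in $\{s\ge s_1\}$, we omit the wall in this way. Then
\eqref{e:mass} and \eqref{e:wall} give
$E\ge c\int t^2|\dot z|^2\dd t-C\eps\ell^2$, and so
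\begin{equation}\label{e:outer}
E\ge c|\dot\gamma(0)|^2-\ell^2 .
\end{equation}

For the other geodesics, we claim that for small $\eps$,
\begin{equation}\label{e:inner}
E\ge-j(\theta Q_0+3),\qquad\text{and}\qquad
E\ge j(Q_0-3)\ \text{ if }\ \ell\ge\eta .
\end{equation}
Consider a sequence of them with $\eps\to0$. We may assume that their base
segments converge in $\cK$ and that their endpoints converge in $\mathcal D$.

Their actions converge to the reduced minimum. The lower bound is clear, since
the omitted terms are non-negative. For the upper bound, start with the
reduced minimizer, which lies in $\mathcal D$ by Step 2. Approximate its $v$
in $L^2(\sum\lambda_i\,\dd t)$ by a smooth path in $\{|v|\le R\}$ which has
the limiting endpoints and is locally constant where $\mu_0>0$. If the
limiting segment only touches $s=s_1$, let $v$ move on a short interval around
the point of contact instead. Since $\mu_0$ vanishes there to infinite order,
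$\int\mu_0^2|\dot v|^2$ is still arbitrarily small. Now multiply $z$ by
$1-\delta'$, which puts the path in $\{F\le1/\eps\}$ for small $\eps$. Join it
to the actual endpoints by affine pieces of duration $\delta'$. These pieces
lie in the domain by convexity, and they cost $O(\delta')$. Letting
$\eps\to0$ and then $\delta'\to0$ gives the upper bound.

By uniform convexity, the momenta $(\dot x_i-\lambda_i\dot sv)/A$ now converge
in $L^2$ to the reduced momenta $p_i$. Also $v$, which is bounded, converges
in measure to $\nabla V(\dot sp_i/\Xi)$ on $\{\lambda_i>0\}$. So the
contribution of the sum over $i$ to \eqref{e:DS} converges to
$-\sum_i\sD G_i(p_i)$. The term $\mu^2|\dot v|^2/2$ contributes a non-negative
amount, and the wall contributes at least $-C\eps$. The term
$\frac{\dd}{\dd t}\log\varpi$ is non-negative, because $\dot s(1)>0$.

Finally, omit the last two terms of $L$ from the second variation and minimize
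over the variation of $v$. This bounds $D^2S$ from below by the direct sum of
$0$, in the variable $v$, and of the matrices
$$\Bigl(\int_0^1\Bigl(A+\lambda_i\frac{\dot s^2}\Xi\,
 D^2V^*(v)^{-1}\Bigr)\dd t\Bigr)^{-1}
 \longrightarrow\bigl(1+D^2G_i(p_i)\bigr)^{-1}.$$
At $t=1$ we have $A=1-O(\eps_3)$. Therefore
$$\liminf E\ge\sum_i\cE(G_i)(p_i)-m-O(\eps_3).$$
Since $j\ge m$, Step 1 and Lemma~\ref{l:cubic} give \eqref{e:inner}.

Put $Q=jQ_0/2$, and recall that $\theta Q_0\ge1$ and $Q_0\ge6$. Then
\eqref{e:I} gives $I\le4\theta Q$. On $\cK$, \eqref{e:inner} gives
$E\ge-8\theta Q$, and $E\ge Q$ if $\ell\ge\eta$. Since $\ell\ge d$ on $\cK$
and speeds are bounded, these estimates and \eqref{e:outer} prove the
proposition with $9\theta/d^2$ in place of $\theta$. This suffices, because
$d$ depends only on $\eta$.
\end{proof}

\end{document}
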